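\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[margin=80pt]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{TC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\Rep}{\operatorname{\mathsf{Rep}}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\mo}{\mathrm{mod}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\SPol}{\mathrm{SPol}}
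\newcommand{\Frg}{\mathrm{Frg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Polynomial functors on tensor categories via a Morita context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier proved that universal polynomial functors, strict polynomial
functors on a symmetric tensor category, and polynomial representations of
general linear groups in such a category are all described by linear functors
on the symmetric group representations that the braiding produces. We give a
short proof of this theorem. It rests on the observation that the Schur algebra
of an object in a tensor category is Morita equivalent to the endomorphism
algebra of an ordinary representation of the symmetric group.
\end{abstract}

\maketitle

\section*{Introduction}

Much of what is known about symmetric tensor categories in positive
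characteristic comes from the action of the symmetric group $S_d$ on tensor
powers $X^{\otimes d}$. Ostrik's Frobenius functor \cite{Os} and its higher
versions \cite{CF1} are extracted from this action, and the latter are used in
the recent proof in \cite{CF2} of the Benson--Etingof--Ostrik conjecture for
finite tensor categories.

A general framework for such constructions was set up by Coulembier in
\cite{Co}. Every tensor category $\cC$ has a faithful exact functor $\Omega$ to
vector spaces, usually not monoidal, which turns $X^{\otimes d}$ into an
ordinary representation of $S_d$. Taking direct sums and summands of these
representations gives categories
\[\bB^d_X\;\subset\;\bB^d[\cC]\;\subset\;\bT^d\;\subset\;\Rep S_d,\]
according to whether one uses a single object $X$, all objects of $\cC$, or all
objects of all tensor categories. The main theorem of \cite{Co}, Theorem~9.1.1
there, says that linear functors on these three categories describe,
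respectively:

(P1) polynomial representations of the group scheme $\GL_X$ in $\cC$;

(P2) strict polynomial functors on $\cC$, which generalise those of Friedlander
and Suslin \cite{FS};

(P3) universal polynomial functors, which act on all tensor categories at once.

\noindent
It also determines when evaluation at $X$ identifies (P2) or (P3) with (P1), and
it gives the composition factors of $X^{\otimes d}$ over $\GL_X$. We restate it
as Theorem~\ref{ThmMain} and give a simpler proof of all five of its parts.

\subsection*{Prelude: two Schur algebras}
For a vector space $X$, polynomial representations of $\GL_X$ of degree $d$ are
modules over the Schur algebra $\End_{S_d}(X^{\otimes d})$, see \cite{Gr}. For
$X$ in a tensor category $\cC$, this algebra has two analogues. Put
$V=X^{\otimes d}$ and $M=\Omega V$, and write $[-,-]$ for the $S_d$-invariants
in the internal hom. The algebra $[V,V]$ in $\cC$ governs (P1), while the
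ordinary algebra $[M,M]=\End_{S_d}(M)$ governs functors on $\bB^d_X$. The two
are linked by the composition morphisms
\[[M,V]\otimes[V,M]\to[V,V]\qquad\text{and}\qquad[V,M]\otimes[M,V]\to[M,M].\]
Our key observation, Proposition~\ref{PropKey}, is that both are epimorphisms.
The first one lifts to $\cC\boxtimes\cC$, where $\Omega$ can be applied to each
factor separately, and it then becomes the multiplication of $\End_{S_d}(M)$.
The second follows from the first.

\subsection*{From the Morita context to the theorem}
Each category in the theorem consists of subquotients of tautological objects.
To compare two such categories it is enough to compare the subobjects of the
tautological objects (Lemma~\ref{LemSub}), and the two epimorphisms do exactly
that. In this way (P1) and (P2) become two cases of Theorem~\ref{ThmMorita},
and (P3) follows from a pair of explicit formulas (Lemma~\ref{LemUniv}). The
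proof relies on three standard facts about tensor categories, stated in
\S\ref{facts}, and on no result of \cite{Co}.

\subsection*{Relation with earlier work}
The only earlier proof that we know is the one in \cite{Co}. It builds its
functors from an extension of the Deligne product to non-exact functors
\cite{CF1}, with the accompanying coherence conditions, and from a passage
between module functors and enriched functors. It treats (P1) by a coend
computation based on a choice of sections \cite[3.2.2, 3.2.6]{Co} and by a
product decomposition of $\Rep_{\cC}\GL_X$ from \cite{CEO}. It then obtains (P2)
and (P3) by gluing objects and morphisms along $\GL_X<\GL_{X\oplus Y}$. None of
these steps is needed here.

Several ideas do come from \cite{Co}. Proposition~\ref{PropKey} is closest to
the coend formula just mentioned and to the epimorphism criterion in
\cite[Theorem~9.5.1(2)]{Co}, which is proved there after the equivalences. The
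attention to subobjects of sums of tensor powers, and the use of $X\oplus Y$ in
$\cC\boxtimes\cD$ to compare objects of different categories, appear in the
proof of \cite[Theorem~9.3.6]{Co}. Lemmas~\ref{LemSimple} and~\ref{LemSchur}
adapt classical facts \cite{Au,Gr} and also occur in \cite[\S7]{Co}; we include
proofs. That a Morita context with surjective pairings gives an equivalence is
classical, also in monoidal and abelian categories \cite{Pa,CDN}. Recovering
morphisms from their graphs, as in Lemma~\ref{LemSub}, is a familiar device in
tannakian reconstruction and Nori's theory, compare \cite{DM,BCL}. In a
different direction, Touz\'e \cite{To} has found a universal property of the
classical strict polynomial functors and related it to (P3).

\subsection*{Structure}
Section~\ref{SecPrel} collects background. Section~\ref{SecMorita} establishes
the Morita context, and Section~\ref{SecPoly} states and proves the theorem.

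\section{Preliminaries}\label{SecPrel}

\subsection{Conventions and notation}
We fix an algebraically closed field $\bk$, of any characteristic, and an
integer $d>0$. Abelian categories and exact functors are $\bk$-linear, and
$\Vecc$ is the category of finite-dimensional vector spaces. Set-theoretic
questions are put aside, as in \cite[\S1.1]{Co}.

For objects $A^\alpha$ of an abelian category, $\langle A^\alpha\rangle$ is the
{\bf topologising} subcategory they generate, that is, the full subcategory of
subquotients of their finite direct sums. A {\bf pseudo-abelian} subcategory is
a full subcategory closed under finite direct sums and direct summands. Recall
that an exact functor is faithful if and only if it kills no non-zero object.
It then reflects isomorphisms, epimorphisms and inclusions between subobjects.

\subsection{Tensor categories}

\subsubsection{}
A {\bf tensor category} is an essentially small abelian rigid symmetric
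monoidal category, with bilinear tensor product, in which objects have finite
length and $\End(\unit)=\bk$. Its tensor product is exact and $\unit$ is simple,
so the direct sums of copies of $\unit$ form a topologising subcategory, which
we identify with $\Vecc$. A {\bf tensor functor} is an exact symmetric monoidal
functor; it is automatically faithful.

The Deligne product $\cA\boxtimes\cB$ of abelian categories is the universal
abelian recipient of a bilinear functor on $\cA\times\cB$ that is right exact in
each variable. The fundamental group $\pi(\cC)$ of a tensor category $\cC$ is an
affine group scheme in $\cC$ that acts canonically on every object, see
\cite[\S8]{De}.

\subsubsection{}\label{facts}
We use the following facts about tensor categories $\cC$ and $\cD$.
\begin{enumerate}
\item[(F1)] There is a faithful exact functor $\Omega:\cC\to\Vecc$. Any such
functor identifies $\cC$ with the finite-dimensional comodules over a coalgebra
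\cite[Theorems~1.9.15 and~1.10.1]{EGNO}. Thus $\cC$ is a directed union of
topologising subcategories $R\text{-mod}$, for finite-dimensional algebras $R$,
on which $\Omega$ is the forgetful functor.
\item[(F2)] The product $\cC\boxtimes\cD$ is a tensor category that receives
tensor functors from $\cC$ and $\cD$. A bilinear functor on $\cC\times\cD$ that
is exact in each variable induces an exact functor on $\cC\boxtimes\cD$. If
$\Omega:\cC\to\Vecc$ and $\Omega':\cD\to\Vecc$ are faithful and exact, then so
is $A\boxtimes B\mapsto\Omega A\otimes\Omega'B$, since it is the forgetful
functor for the tensor product of the two coalgebras. See \cite[\S5]{De} and
\cite[Proposition~1.11.2 and \S4.6]{EGNO}.
\item[(F3)] An object of $\cC$ on which $\pi(\cC)$ acts trivially belongs to
$\Vecc$. This is \cite[Th\'eor\`eme~8.17]{De} for the tensor functor
$\Vecc\to\cC$.
\end{enumerate}
For each tensor category we choose a functor as in (F1), always denoted by
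$\Omega$.

\subsection{Functors on representations of the symmetric group}

\subsubsection{}
Let $\Rep_{\cC}S_d$ be the category of objects of $\cC$ with an $S_d$-action.
It contains $\Rep S_d$, as well as $X^{\otimes d}$ for every $X\in\cC$. For
$V\in\Rep_{\cC}S_d$ we have $\Omega V\in\Rep S_d$. Following \cite[\S3.1]{Co},
let $\bB^d_X$ be the pseudo-abelian subcategory of $\Rep S_d$ generated by
$\Omega(X^{\otimes d})$. Let $\bB^d[\cC]$ be generated by the $\bB^d_X$ for all
$X\in\cC$, and let $\bT^d$ be generated by the $\bB^d[\cC]$ for all $\cC$. Our
arguments apply to any choice of the functors $\Omega$.

For a pseudo-abelian subcategory $\cA\subset\Rep S_d$, we write
$\Frg:\cA\to\Vecc$ for the forgetful functor and put
\[\mo(\cA)\;:=\;\langle\Frg\rangle\;\subset\;\Fun_{\bk}(\cA,\Vecc).\]

\begin{lemma}\label{LemSimple}
\begin{enumerate}
\item The simple objects of $\mo(\cA)$ are functors $\Delta_N$, labelled by the
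isomorphism classes of indecomposable $N\in\cA$. We have $\Delta_N(N)=\bk$, and
$\Delta_N$ vanishes on all other indecomposables.
\item If $\cA$ is generated by one module $M$, then
$\mo(\cA)=\Fun_{\bk}(\cA,\Vecc)$, and $\Frg$ has finite length with
$[\Frg:\Delta_N]=\dim_{\bk}N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $N\in\cA$, the functor $\Hom_{S_d}(N,-)\subset N^\ast\otimes\Frg$
lies in $\mo(\cA)$. If $N$ is indecomposable, then $\End_{S_d}(N)$ is local with
residue field $\bk$. Hence $\Hom_{S_d}(N,-)$ has a unique simple quotient
$\Delta_N$, which takes the stated values. By the Yoneda lemma every simple
functor is of this form. In (2), evaluation at $M$ identifies
$\Fun_{\bk}(\cA,\Vecc)$ with the finite-dimensional $\End_{S_d}(M)$-modules. So
every functor has finite length and is a quotient of some $\Hom_{S_d}(M,-)^n$.
The multiplicities follow by evaluating a composition series at $N$.
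\end{proof}

\subsection{Recognising equivalences}

\begin{lemma}\label{LemSub}
For $i=1,2$, let $u_i:\cA_i\to\cE$ be a faithful exact functor between abelian
categories, where $\cA_i=\langle A_i^\alpha\rangle$ and we are given
identifications $u_1(A_1^\alpha)=u_2(A_2^\alpha)$. Assume that, for all
$\alpha_1,\dots,\alpha_n$, the subobjects of $\bigoplus_jA_1^{\alpha_j}$ and
those of $\bigoplus_jA_2^{\alpha_j}$ have the same images in $\cE$. Then there
is an equivalence $H:\cA_1\to\cA_2$ with $u_2\circ H\simeq u_1$.
\end{lemma}
\begin{proof}
Call these images \emph{admissible}. A pair $W'\subset W$ of admissible
subobjects lifts uniquely to $\cA_i$, and the quotient of the lifts is an object
$Y_i$ with $u_i(Y_i)=W/W'$. Up to isomorphism, every object of $\cA_i$ arises in
this way.

Let $U'\subset U$ be a second pair, giving objects $Z_i$. We claim that a
morphism $f:W/W'\to U/U'$ comes from $\Hom(Y_i,Z_i)$ if and only if the preimage
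of its graph in $W\oplus U$ is admissible. Necessity is clear. Conversely,
admissibility gives a subobject $\Gamma\subset Y_i\oplus Z_i$ that $u_i$ sends
to the graph of $f$. The projection $\Gamma\to Y_i$ is an isomorphism because
its image under $u_i$ is one, so $\Gamma$ is the graph of a lift of $f$.

The criterion does not involve $i$. Hence $\Hom(Y_1,Z_1)$ and $\Hom(Y_2,Z_2)$
are the same subspace of $\Hom_{\cE}(W/W',U/U')$, and $Y_1\mapsto Y_2$ is the
required equivalence.
\end{proof}

Taking $u_2$ to be an identity functor gives the following special case.

\begin{corollary}\label{CorSub}
Let $u:\langle A^\alpha\rangle\to\langle u(A^\alpha)\rangle$ be an exact functor
such that every subobject of every $u(\bigoplus_{j=1}^nA^{\alpha_j})$ is the
image of a subobject of $\bigoplus_{j=1}^nA^{\alpha_j}$. Then $u$ is an
equivalence if and only if it kills no non-zero object.
\end{corollary}

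\section{A Morita context}\label{SecMorita}

Fix a tensor category $\cC$.

\subsection{Equivariant internal homs}

\subsubsection{}\label{products}
For $U,V\in\Rep_{\cC}S_d$, set
\[[U,V]\;:=\;(V\otimes U^\ast)^{S_d}\;\in\;\cC.\]
Evaluation and coevaluation give associative compositions
$[V,W]\otimes[U,V]\to[U,W]$, units $\unit\to[V,V]$ and actions
$[U,V]\otimes U\to V$. For subobjects $A$ and $B$ of the two factors in a
composition or an action, we write $AB$ for the image of $A\otimes B$. Since
$\otimes$ is exact, these products are associative and distribute over sums.
Any sum of subobjects equals a finite subsum, because lengths are finite. Tensor
functors preserve $[-,-]$, products and sums.

For $N,N'\in\Rep S_d$ we have $[N',N]=\Hom_{S_d}(N',N)\in\Vecc$. Linearity and
exactness of $\Omega$ give
\begin{equation}\label{EqOmega}
\Omega[N,V]\;=\;\Hom_{S_d}(N,\Omega V).
\end{equation}
Under this identification $\Omega$ sends $[N,V]\otimes N\to V$ and
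$[N,V]\otimes[N',N]\to[N',V]$ to ordinary evaluation and composition. No
monoidal structure on $\Omega$ is needed for this, as the second factors are
vector spaces.

\begin{prop}\label{PropKey}
For $V\in\Rep_{\cC}S_d$ and $M=\Omega V$, we have
\[[M,V]\,[V,M]=[V,V]\qquad\text{and}\qquad[V,M]\,[M,V]=[M,M].\]
\end{prop}
\begin{proof}
Put $E=\End_{S_d}(M)$. The pairing $M^\ast\otimes M\to\bk$ is an invariant map
of vector spaces, so it defines a morphism in $\cC\boxtimes\cC$
\[\mu:\;(V\otimes M^\ast)^{S_d}\boxtimes(M\otimes V^\ast)^{S_d}\;\to\;
(V\boxtimes V^\ast)^{S_d},\]
where $S_d$ acts diagonally on $V\boxtimes V^\ast$. By (F2), the functor
$A\boxtimes B\mapsto\Omega(A)\otimes\Omega(B^\ast)^\ast$ is faithful and exact.
It sends $V\boxtimes V^\ast$ to $M\otimes M^\ast$, and it sends $\mu$ to the
multiplication $E\otimes E\to E$, which is surjective. So $\mu$ is an
epimorphism. The exact functor $A\boxtimes B\mapsto A\otimes B$ sends $\mu$ to
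the composition $[M,V]\otimes[V,M]\to[V,V]$. This proves the first equality.

Put $P=[M,V]$ and $I=[V,M]P$. Then $I$ is a subobject of $[M,M]=E$, hence a
subspace, and it is a left ideal. The first equality gives $PI=[V,V]P=P$. By
\eqref{EqOmega}, $\Omega P$ is the right regular $E$-module, so applying
$\Omega$ yields $EI=E$. Thus $I=E$.
\end{proof}

\subsection{Modules over a family}

\subsubsection{}
Let $\cV$ be a family of objects of $\Rep_{\cC}S_d$, with repetitions allowed. A
{\bf $\cV$-module} $F$ consists of objects $F(V)\in\cC$, for $V\in\cV$, with
associative and unital actions
\[[U,V]\otimes F(U)\to F(V).\]
In other words, $F$ is a $\cC$-enriched functor to $\cC$ from the category with
objects $\cV$ and hom objects $[U,V]$. These modules form an abelian category,
in which kernels and cokernels are taken objectwise. For $Z\in\cC$ we have the
module $\Frg\otimes Z:V\mapsto V\otimes Z$, and we put
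\[\mo_{\cC}(\cV)\;:=\;\langle\,\Frg\otimes Z\mid Z\in\cC\,\rangle.\]
A module over a pseudo-abelian subcategory $\cA\subset\Rep S_d$ is just a linear
functor $\cA\to\cC$. In particular $\mo(\cA)$ is the subcategory
$\langle\Frg\rangle$ of $\mo_{\cC}(\cA)$.

\begin{theorem}\label{ThmMorita}
Let $\cA\subset\Rep S_d$ be the pseudo-abelian subcategory generated by the
$\Omega V$ with $V\in\cV$. Then both restriction functors
\[\mo_{\cC}(\cV)\;\longleftarrow\;\mo_{\cC}(\cV\sqcup\cA)\;\longrightarrow\;
\mo_{\cC}(\cA)\]
are equivalences.
\end{theorem}
\begin{proof}
Let $\cW$ be either $\cV$ or $\cA$. Restriction to $\cW$ is exact and preserves
the modules $\Frg\otimes Z$, which are closed under direct sums. A
$\cW$-submodule $F\subset\Frg\otimes Z$ is the restriction of the submodule
\[U\;\mapsto\;\sum_{W\in\cW}[W,U]\,F(W)\;\subset\;U\otimes Z.\]
By Corollary~\ref{CorSub}, it remains to show that a module $F$ over
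$\cV\sqcup\cA$ vanishes on $\cV$ if and only if it vanishes on $\cA$. Since $F$
is additive on $\cA$, the latter means that $F(M)=0$ whenever $M=\Omega V$ with
$V\in\cV$. By Proposition~\ref{PropKey},
\[F(V)=[M,V][V,M]F(V)\subset[M,V]F(M),\qquad
F(M)=[V,M][M,V]F(M)\subset[V,M]F(V).\]
So $F(V)=0$ if and only if $F(M)=0$.
\end{proof}

The right-hand category is a Deligne product. We verify the universal property
directly, because $\Frg$ has infinite length when $\cA$ has infinitely many
indecomposables.

\begin{lemma}\label{LemDeligne}
For every pseudo-abelian $\cA\subset\Rep S_d$, we have
$\mo_{\cC}(\cA)\simeq\cC\boxtimes\mo(\cA)$.
\end{lemma}
\begin{proof}
Let $R$ be a finite-dimensional algebra and $\cB$ an abelian category. The
category $\cB_R$ of $R$-modules in $\cB$, with $(Z,B)\mapsto Z\otimes_{\bk}B$,
is the Deligne product of $R\text{-mod}$ and $\cB$. Indeed, a bifunctor $\beta$
that is right exact in each variable extends to $\cB_R$, by sending $B$ to the
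largest quotient of $\beta(R,B)$ on which right multiplication on $R$ agrees
with the action on $B$. The natural presentation
$R\otimes R\otimes B\to R\otimes B\to B\to0$ shows that right exact functors on
$\cB_R$, and their morphisms, are determined by their restrictions. Hence
$\cC\boxtimes\cB$ is the directed union of the $\cB_R$, for $R$ as in (F1).

For $\cB=\mo(\cA)$, this union consists of the linear functors $F:\cA\to\cC$
that take values in some $R\text{-mod}$ and satisfy $\Omega F\in\mo(\cA)$. Every
subquotient of $\Frg\otimes Z$ is of this kind. Conversely, such an $F$ is a
quotient of $R\otimes_{\bk}\Omega F$, and therefore a subquotient of some
$\Frg\otimes R^n$.
\end{proof}

\section{Polynomial representations and polynomial functors}\label{SecPoly}

\subsection{Main result}
We first recall the definitions from \cite[\S\S7--8]{Co}. Let $X$ be an object
of a tensor category $\cC$.

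\subsubsection{}
The affine group scheme $\GL_X$ sends a commutative ind-algebra $A$ in $\cC$ to
the automorphism group of the $A$-module $A\otimes X$. Its representations in
$\cC$, or $\cO(\GL_X)$-comodules, form a tensor category $\Rep_{\cC}\GL_X$. The
{\bf polynomial representations} of degree $d$ are the objects of
\[\Rep^d_{\cC}\GL_X\;:=\;\langle\,X^{\otimes d}\otimes Z\mid Z\in\cC\,\rangle,\]
where $\GL_X$ acts trivially on $Z$. By Lemma~\ref{LemSchur} below, they are the
modules in $\cC$ over the {\bf Schur algebra} $[X^{\otimes d},X^{\otimes d}]$.

The action of $\pi(\cC)$ on $X$ is a homomorphism $\phi:\pi(\cC)\to\GL_X$. The
representations on which the action of $\pi(\cC)$ through $\phi$ is the
canonical one form a topologising subcategory $\Rep_{\cC}(\GL_X,\phi)$. It
contains $X$ and is closed under tensor products and duals. Its intersection
with $\Rep^d_{\cC}\GL_X$ is denoted by $\Rep^d_{\cC}(\GL_X,\phi)$.

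\subsubsection{}
A {\bf strict polynomial functor} of degree $d$ is a $\cC$-enriched functor to
$\cC$ from the category with objects $Y\in\cC$ and hom objects
$[Y^{\otimes d},Y'^{\otimes d}]$. The subquotients of the functors
$Y\mapsto Y^{\otimes d}\otimes Z$ form the category $\SPol^d_\circ\cC$. In our
notation,
\[\SPol^d_\circ\cC\;=\;\mo_{\cC}(\cV_{\cC}),\qquad\text{where}\quad
\cV_{\cC}:=(Y^{\otimes d})_{Y\in\cC}.\]
The value at $X$ is a module over the Schur algebra, which gives
\begin{equation}\label{EvS}
\SPol^d_\circ\cC\;\to\;\Rep^d_{\cC}\GL_X.
\end{equation}

\subsubsection{}\label{DefUniv}
A {\bf universal functor} $\Phi$ consists of an endofunctor $\Phi^{\cC}$, not
necessarily additive, of every tensor category $\cC$, and of an isomorphism
$\Phi^{\cD}\circ F\simeq F\circ\Phi^{\cC}$ for every tensor functor
$F:\cC\to\cD$. These isomorphisms must be compatible with identities,
composition and monoidal natural transformations. Morphisms are families of
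natural transformations that respect them. Universal functors form an abelian
category, with objectwise kernels and cokernels. It contains
$T_d:X\mapsto X^{\otimes d}$, and the category of {\bf universal polynomial
functors} is $\Pol^d_{\bk}:=\langle T_d\rangle$. Evaluation at the object $X$ of
the tensor category $\Rep_{\cC}(\GL_X,\phi)$ gives an exact functor
\begin{equation}\label{EvU}
\Pol^d_{\bk}\;\to\;\Rep^d_{\cC}(\GL_X,\phi).
\end{equation}

Subfunctors inherit the compatibility conditions. So a subobject
$\Phi\subset T_d^n$ amounts to subobjects $\Phi(X)\subset(X^{\otimes d})^n$, for
all $\cC$ and $X\in\cC$, such that
\begin{enumerate}
\item[(U1)] $f^{\otimes d}$ maps $\Phi(X)$ into $\Phi(Y)$, for every morphism
$f:X\to Y$;
\item[(U2)] $F(\Phi(X))=\Phi(FX)$ inside $((FX)^{\otimes d})^n$, for every
tensor functor $F$.
\end{enumerate}
Applying (U2) to the forgetful functor $\Rep_{\cC}(\GL_X,\phi)\to\cC$ shows that
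$\Phi(X)$ is a $\GL_X$-subrepresentation, and that it is the image of $\Phi$
under \eqref{EvU}.

\begin{theorem}[Coulembier]\label{ThmMain}
The following hold for every tensor category $\cC$ and every $X\in\cC$.
\begin{enumerate}
\item The functor \eqref{EvS} is an equivalence precisely when
$\bB^d_X=\bB^d[\cC]$.
\item The functor \eqref{EvU} is an equivalence precisely when $\bB^d_X=\bT^d$.
\item Whenever $\bB^d[\cC]=\bT^d$, the categories $\SPol^d_\circ\cC$ and
$\cC\boxtimes\Pol^d_{\bk}$ are equivalent.
\item We have
\[\Pol^d_{\bk}\simeq\mo(\bT^d),\quad
\SPol^d_\circ\cC\simeq\cC\boxtimes\mo(\bB^d[\cC]),\quad
\Rep^d_{\cC}(\GL_X,\phi)\simeq\Fun_{\bk}(\bB^d_X,\Vecc).\]
\item The composition factors of $X^{\otimes d}$ in $\Rep_{\cC}\GL_X$ are in
bijection with the indecomposable modules $N\in\bB^d_X$, up to isomorphism, and
the factor labelled by $N$ has multiplicity $\dim_{\bk}N$.
\end{enumerate}
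\end{theorem}

Part (3) is a consequence of part (4). The other parts are proved in
Propositions~\ref{PropRep}, \ref{PropStrict} and~\ref{PropUniv}. Given $X$, we
write from now on
\[V=X^{\otimes d},\qquad M=\Omega V,\qquad S=[V,V].\]

\subsection{Polynomial representations}

\begin{lemma}\label{LemSchur}
The category of $S$-modules in $\cC$ equals $\mo_{\cC}(\{V\})$. It is
identified with $\Rep^d_{\cC}\GL_X$, compatibly with underlying objects, with
the functors $-\otimes Z$ for $Z\in\cC$, and with the two actions on $V$.
\end{lemma}
\begin{proof}
The subalgebra $S\subset V\otimes V^\ast$ is dual to the quotient
$(V^\ast\otimes V)_{S_d}=\Sym^d(X^\ast\otimes X)$ of the matrix coalgebra. Let
$c:X^\ast\otimes X\to\cO(\GL_X)$ be the matrix coefficient morphism of $X$. That
of $V$ is the $d$-fold product of $c$. By commutativity of $\cO(\GL_X)$, it
descends to a coalgebra morphism
\[\iota:\;\Sym^d(X^\ast\otimes X)\;\to\;\cO(\GL_X).\]
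To see that $\iota$ is a monomorphism, let $A$ be the quotient of
$\Sym(X^\ast\otimes X)$ by its part of degree greater than $d$. The inclusion
$j:X^\ast\otimes X\to A$ is the matrix of an endomorphism $\xi$ of $A\otimes X$
with $\xi^{d+1}=0$. Hence $1+\xi$ is a point of $\GL_X(A)$, that is, an algebra
morphism $g:\cO(\GL_X)\to A$ with $g\circ c=\mathrm{ev}_X+j$. The degree $d$
component of $g\circ\iota$ is then the identity.

So $S$-modules are the comodules over a subcoalgebra of $\cO(\GL_X)$, and they
form a topologising subcategory of $\Rep_{\cC}\GL_X$. It contains all
$V\otimes Z$. It is generated by them, because an $S$-module $Y$ is a quotient
of $S\otimes Y\subset V\otimes(V^\ast\otimes Y)$.
\end{proof}

\begin{prop}\label{PropRep}
There is an equivalence
$\Fun_{\bk}(\bB^d_X,\Vecc)\simeq\Rep^d_{\cC}(\GL_X,\phi)$ that sends $\Frg$ to
$V$. Moreover $\Rep^d_{\cC}(\GL_X,\phi)=\langle V\rangle$, and
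Theorem~\ref{ThmMain}(5) holds.
\end{prop}
\begin{proof}
Theorem~\ref{ThmMorita} and Lemma~\ref{LemSchur} give an equivalence
$\mo_{\cC}(\bB^d_X)\simeq\Rep^d_{\cC}\GL_X$ that sends $\Frg$ to $V$. By
Lemma~\ref{LemSimple}(2) it restricts to
\[\Fun_{\bk}(\bB^d_X,\Vecc)\;=\;\langle\Frg\rangle\;\simeq\;\langle V\rangle
\;\subset\;\Rep^d_{\cC}(\GL_X,\phi),\]
and Theorem~\ref{ThmMain}(5) follows from the multiplicities in that lemma.

It remains to show that every $Y\in\Rep^d_{\cC}(\GL_X,\phi)$ lies in
$\langle V\rangle$. Write $Y=F(V)$ with $F\in\mo_{\cC}(\{V\}\sqcup\bB^d_X)$. It
suffices to show that $F(M)\in\Vecc$, for then $F$ maps all of $\bB^d_X$ to
$\Vecc$. The $S$-module $P=[M,V]\subset V\otimes M^\ast$ lies in
$\langle V\rangle$. The action $P\otimes F(M)\to Y$ is $S$-linear, so its
adjoint
\[F(M)\;\to\;P^\ast\otimes Y\]
is $\GL_X$-equivariant for the trivial action on $F(M)$. Its kernel $K$
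satisfies $PK=0$, so $K=[V,M]PK=0$ by Proposition~\ref{PropKey}. The trivial
representation $F(M)$ thus embeds in an object of $\Rep_{\cC}(\GL_X,\phi)$.
Therefore $\pi(\cC)$ acts trivially on $F(M)$, and (F3) applies.
\end{proof}

\subsection{Strict polynomial functors}

\begin{prop}\label{PropStrict}
We have $\SPol^d_\circ\cC\simeq\cC\boxtimes\mo(\bB^d[\cC])$ and
$\Rep^d_{\cC}\GL_X\simeq\cC\boxtimes\mo(\bB^d_X)$, and
Theorem~\ref{ThmMain}(1) holds.
\end{prop}
\begin{proof}
By Lemma~\ref{LemSchur}, we have a commutative diagram of restriction functors
\[\begin{tikzcd}
\SPol^d_\circ\cC\ar[d]
&\mo_{\cC}(\cV_{\cC}\sqcup\bB^d[\cC])\ar[l]\ar[r]\ar[d]
&\mo_{\cC}(\bB^d[\cC])\ar[d]\\
\Rep^d_{\cC}\GL_X
&\mo_{\cC}(\{V\}\sqcup\bB^d_X)\ar[l]\ar[r]
&\mo_{\cC}(\bB^d_X),
\end{tikzcd}\]
in which the left vertical arrow is \eqref{EvS}. The horizontal arrows are
equivalences by Theorem~\ref{ThmMorita}, and Lemma~\ref{LemDeligne} identifies
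the right column with the Deligne products. If $\bB^d_X=\bB^d[\cC]$, the right
vertical arrow is the identity. Otherwise it kills $\Delta_N$, for any
indecomposable $N$ in $\bB^d[\cC]$ outside $\bB^d_X$.
\end{proof}

\subsection{Universal polynomial functors}

\begin{lemma}\label{LemUniv}
For a subfunctor $\Delta\subset\Frg^n$ on $\bT^d$, the formula
\[T_\Delta(X)\;:=\;\sum_{N\in\bT^d}[N,X^{\otimes d}]\,\Delta(N)
\;\subset\;(X^{\otimes d})^n\]
defines a subobject $T_\Delta\subset T_d^n$, with
$\Omega(T_\Delta(X))=\Delta(\Omega(X^{\otimes d}))$. Every subobject of $T_d^n$
is of this form.
\end{lemma}
\begin{proof}
Condition (U1) holds because $f^{\otimes d}$ is $S_d$-equivariant, and (U2)
holds by \S\ref{products}. By \eqref{EqOmega},
\[\Omega(T_\Delta(X))\;=\;\sum_{N\in\bT^d}\Hom_{S_d}(N,M)\,\Delta(N)
\;=\;\Delta(M).\]

Now take any $\Phi\subset T_d^n$. For objects $X,Y$ of one tensor category, we
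claim that
\begin{equation}\label{EqStable}
[Y^{\otimes d},X^{\otimes d}]\,\Phi(Y)\;\subset\;\Phi(X).
\end{equation}
Put $W=X\oplus Y$, with inclusion $i:Y\to W$ and projection $q:W\to X$. As
$i^{\otimes d}$ and $q^{\otimes d}$ split equivariantly, we have
$[Y^{\otimes d},X^{\otimes d}]
=q^{\otimes d}\,[W^{\otimes d},W^{\otimes d}]\,i^{\otimes d}$.
The two outer factors respect $\Phi$ by (U1). The middle one does so by
Lemma~\ref{LemSchur}, since $\Phi(W)$ is a $\GL_W$-subrepresentation. This
proves \eqref{EqStable}.

For $N\in\bT^d$ and an object $Y$ of a tensor category $\cD$, the subobject
$[Y^{\otimes d},N]\Phi(Y)$ of $N^n$ is a vector subspace. We can therefore
define a subfunctor $\Delta\subset\Frg^n$ by
\[\Delta(N)\;:=\;\sum_{\cD}\sum_{Y\in\cD}[Y^{\otimes d},N]\,\Phi(Y).\]
For $X\in\cC$, Proposition~\ref{PropKey} gives
\[\Phi(X)\;\subset\;[M,V][V,M]\,\Phi(X)\;\subset\;[M,V]\,\Delta(M)
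\;\subset\;T_\Delta(X).\]
For the opposite inclusion we need
$[N,X^{\otimes d}]\,\bigl([Y^{\otimes d},N]\Phi(Y)\bigr)\subset\Phi(X)$, for all
$N$ and all $Y\in\cD$. By (U2), replacing $X$ and $Y$ by their images in
$\cC\boxtimes\cD$ changes neither the subspace in parentheses nor the validity
of the inclusion. In $\cC\boxtimes\cD$ the inclusion follows from
\eqref{EqStable}. Hence $\Phi=T_\Delta$.
\end{proof}

\begin{prop}\label{PropUniv}
We have $\Pol^d_{\bk}\simeq\mo(\bT^d)$, and Theorem~\ref{ThmMain}(2) holds.
\end{prop}
\begin{proof}
Let $\cE$ be the product of copies of $\Vecc$ indexed by all pairs
$(\cC,X\in\cC)$, and consider the exact functors
\[\mo(\bT^d)\to\cE,\quad\Delta\mapsto\bigl(\Delta(\Omega(X^{\otimes d}))\bigr),
\qquad\qquad
\Pol^d_{\bk}\to\cE,\quad\Phi\mapsto\bigl(\Omega(\Phi^{\cC}(X))\bigr).\]
The first is faithful because the modules $\Omega(X^{\otimes d})$ generate
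$\bT^d$, and the second because each $\Omega$ is faithful. They send $\Frg$ and
$T_d$ to the same object. By Lemma~\ref{LemUniv}, the subobjects of $\Frg^n$ and
of $T_d^n$ have the same images. So Lemma~\ref{LemSub} gives an equivalence
$H:\mo(\bT^d)\to\Pol^d_{\bk}$ that commutes with the two functors.

Now fix $X\in\cC$. By Proposition~\ref{PropRep}, \eqref{EvU} is an exact functor
$\langle T_d\rangle\to\langle V\rangle$. For a subrepresentation $W\subset V^n$,
define $\Delta\subset\Frg^n$ by $\Delta(N)=[V,N]W$. Then
\[T_\Delta(X)\;=\;\sum_{N\in\bT^d}[N,V][V,N]\,W\;=\;SW\;=\;W,\]
by Proposition~\ref{PropKey} and Lemma~\ref{LemSchur}. So, by
Corollary~\ref{CorSub}, \eqref{EvU} is an equivalence if and only if it kills no
non-zero object. For $\Delta\in\mo(\bT^d)$, it kills $H(\Delta)$ if and only if
$\Delta(M)=0$, that is, if and only if $\Delta$ vanishes on $\bB^d_X$. If
$\bB^d_X=\bT^d$, this forces $\Delta=0$. Otherwise it holds for $\Delta_N$, with
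$N$ any indecomposable in $\bT^d$ outside $\bB^d_X$.
\end{proof}

This completes the proof of Theorem~\ref{ThmMain}.

\end{document}
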